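\documentclass{amsart}

\usepackage{amssymb,amsmath}

\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Chain conditions for lattices of monoid varieties]{Chain conditions for lattices of monoid varieties:\\ a corrected classification with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained description of the varieties of aperiodic monoids with central idempotents that have a finite subvariety lattice, and of those whose subvariety lattice satisfies one of the two chain conditions.
Gusev's description of these varieties is false as stated: it misses the variety generated by the monoid $M(yx^2ty,ytx^2y)$.
We prove his statement for all varieties that do not contain this monoid and supply the missing series for those that do.
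His conclusion that the ascending chain condition is equivalent to finiteness holds in full.
\end{abstract}

\maketitle

\section{Background and overview}

A variety is \textit{small} if it has finitely many subvarieties.
It \textit{satisfies the ACC} or \textit{the DCC} if its subvariety lattice satisfies the ascending or the descending chain condition, respectively.
For semigroups, the study of such conditions goes back to Trevor Evans~\cite{Evans-71}; for monoids, see the survey~\cite[Section~7]{Gusev-Lee-Vernikov-22}.

Sergey Gusev~\cite{Gusev-25} examined the three conditions within the class $\mathbf A_\mathsf{cen}$ of aperiodic monoids with central idempotents.
His Theorems~2.1 and~2.2 characterize each condition by containment in a member of one of four series of varieties, and they imply that the ACC is equivalent to smallness.
The proof builds three different families of words to obtain ascending chains.
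It takes descending chains and several exclusion results from~\cite{Gusev-19,Gusev-23,Gusev-Vernikov-21}, and finiteness results from Edmond Lee~\cite{Lee-23} and Mikhail Volkov~\cite{Volkov-90}.

These two theorems cannot be proved as stated, because four series are not enough.
The variety $\mathbf K$ generated by the Rees quotient monoid $M(yx^2ty,ytx^2y)$ is small but lies in none of them (Corollary~\ref{C: K}).
The error is in the proof of~\cite[Lemma~4.9]{Gusev-25}, which asserts that $M(z_1t_1xz_2z_1xt_2z_2)\in\mathbf K$.
In fact $\mathbf K$ satisfies $xzxyty\approx xzyxty$, and this identity swaps the adjacent letters $z_2$ and $z_1$.

We add two mutually dual series and prove the corrected theorems.
The proof needs no earlier classification results; it uses only Birkhoff's completeness theorem, Higman's lemma and the standard link between isoterms and Rees quotients.
The main simplification is in the necessity part.
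We do not search for forbidden subvarieties.
Instead, we apply a single construction directly to a violated identity and obtain infinitely many independent identities.
This refutes the ACC and the DCC at the same time, and it also yields continuum many subvarieties.
For sufficiency, one argument covers all the series.

Several ingredients are borrowed.
The linked blocks $x_ix_{i+1}y_{i+1}y_i$, and the use of unrepeated subwords of length two to control substitutions, come from the proof of~\cite[Proposition~4.1]{Gusev-25}.
Our spacers follow a word pattern of Marcel Jackson~\cite{Jackson-05}.
Continuum many subvarieties were found in particular subvarieties of $\mathbf A_\mathsf{cen}$ in~\cite{Glasson-24,Gusev-19,Gusev-24,Jackson-Lee-18}.
The reduction to identities with two multiple letters is due to Lee~\cite{Lee-12} for the varieties $\mathbf Q_n$ below (see also Olga Sapir~\cite{Sapir-15}) and to Gusev~\cite[Subsection~4.2]{Gusev-25} for the varieties $\mathbf P_n$.
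Our use of Higman's lemma is in the spirit of~\cite{Volkov-90}.
We prove whatever we need from these sources.

Section~\ref{sec: main} states the results, and Section~\ref{sec: prelim} collects elementary facts.
Section~\ref{sec: aux} contains the construction and the reduction just mentioned.
The theorems are deduced in Section~\ref{sec: proof}.

\section{Our main results}
\label{sec: main}

Words over a countably infinite alphabet are written in bold, and $1$ is the empty word.
A letter is \textit{simple} in a word if it occurs there once, and \textit{multiple} if it occurs more often.
A word with no multiple letters is \textit{linear}.
Following~\cite{Gusev-25}, put
\begin{gather*}
\sigma_1:\ xyzxty\approx yxzxty,\qquad
\sigma_2:\ xzytxy\approx xzytyx,\qquad
\sigma_3:\ xzxyty\approx xzyxty,\\
\omega_n:\ xt_1x\cdots t_nx\approx x^{n+1}t_1\cdots t_n,\qquad
\Phi_n:=\{x^n\approx x^{n+1},\ x^ny\approx yx^n\}.
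\end{gather*}
We also need five sets of identities:
\begin{align*}
\Psi_1&:\quad \mathbf p\,x\mathbf rx\,\mathbf s\approx\mathbf p\,\mathbf rx^2\,\mathbf s;\\
\Psi_2&:\quad \mathbf p\,x\mathbf rx\,\mathbf s\approx\mathbf p\,x^2\mathbf r\,\mathbf s;\\
\Psi_3&:\quad \mathbf p\,xy\,\mathbf q\,x\mathbf ry\,\mathbf s\approx\mathbf p\,yx\,\mathbf q\,x\mathbf ry\,\mathbf s\quad\text{and the mirror images};\\
\Psi_4&:\quad \mathbf p\,x\mathbf rx^2\,\mathbf s\approx\mathbf p\,\mathbf rx^3\,\mathbf s;\\
\Psi_5&:\quad \mathbf p\,yx\mathbf rx\,\mathbf qy\mathbf q'y\,\mathbf s\approx\mathbf p\,xy\mathbf rx\,\mathbf qy\mathbf q'y\,\mathbf s\quad\text{and the mirror images}.
\end{align*}
Here the bold symbols range over all words without $x$ and $y$ such that, on either side of the identity,
\begin{itemize}
\item each letter of $\mathbf r$ occurs exactly twice, and all other letters apart from $x,y$ are simple;
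\item each of $\mathbf p,\mathbf q,\mathbf q',\mathbf s$ begins and ends with a simple letter and has no two adjacent multiple letters;
\item for $\Psi_1$, $\Psi_2$ and $\Psi_3$, the word $\mathbf r$ is linear.
\end{itemize}
The first three sets are equivalent to the sets with the same names in~\cite{Gusev-25}: one passes between the two versions by inserting redundant simple letters and deleting letters.
The sets $\Psi_4$ and $\Psi_5$ are new.

We write $\var\Sigma$ for the monoid variety defined by $\Sigma$, and $\mathbf V\Sigma$ for $\mathbf V\cap\var\Sigma$.
The superscript $\delta$ denotes the left-right dual.
Put
\begin{align*}
\mathbf P_n&:=\var\{\Phi_n,\Psi_1,\Psi_3\},&\mathbf R_n&:=\mathbf P_n\{\omega_n\},\\
\mathbf Q_n&:=\var\{\Phi_n,\sigma_2,\sigma_3\},&\mathbf S_n&:=\mathbf Q_n\{\omega_n\},\\
\mathbf T_n&:=\var\{\Phi_n,\sigma_3,\Psi_3,\Psi_4,\Psi_5\},&\mathbf U_n&:=\mathbf T_n\{\omega_n\}.
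\end{align*}
The first two rows are the varieties of~\cite{Gusev-25}.

\begin{theorem}
\label{T: ACC}
Let $\mathbf V$ be a subvariety of $\mathbf A_\mathsf{cen}$. Each of the following conditions implies the other two:
\begin{itemize}
\item[\textup{(i)}] $\mathbf V$ is small;
\item[\textup{(ii)}] $\mathbf V$ satisfies the ACC;
\item[\textup{(iii)}] $\mathbf V$ or $\mathbf V^\delta$ lies in $\mathbf R_n$, $\mathbf S_n$ or $\mathbf U_n$ for some $n$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{T: DCC}
Let $\mathbf V$ be a subvariety of $\mathbf A_\mathsf{cen}$. Each of the following conditions implies the other two:
\begin{itemize}
\item[\textup{(i)}] $\mathbf V$ satisfies the DCC;
\item[\textup{(ii)}] $\mathbf V$ has at most countably many subvarieties;
\item[\textup{(iii)}] $\mathbf V$ or $\mathbf V^\delta$ lies in $\mathbf P_n$, $\mathbf Q_n$ or $\mathbf T_n$ for some $n$.
\end{itemize}
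\end{theorem}

In particular, the ACC implies the DCC within $\mathbf A_\mathsf{cen}$, as claimed in~\cite[Corollary~2.3]{Gusev-25}.
The lists in~\cite{Gusev-25} are the above lists without $\mathbf T_n$ and $\mathbf U_n$.
The next statement shows exactly where they fail.

\begin{corollary}
\label{C: K}
For varieties that do not contain $\mathbf K$, both theorems remain true when $\mathbf T_n$ and $\mathbf U_n$ are omitted.
The variety $\mathbf K$ is small, but it lies in none of the varieties $\mathbf P_n$, $\mathbf P_n^\delta$, $\mathbf Q_n$, $\mathbf Q_n^\delta$.
\end{corollary}

\section{Preliminaries}
\label{sec: prelim}

\subsection{Words and identities}
\label{subsec: words}

Subwords are always contiguous.
The word $\mathbf w_x$ is obtained from $\mathbf w$ by deleting $x$, and $\mathbf w(x,y,\dots)$ by keeping only the listed letters or sets of letters.
If $t_1,\dots,t_m$ are the simple letters of $\mathbf w=\mathbf w_0t_1\mathbf w_1\cdots t_m\mathbf w_m$, then $\mathbf w_0,\dots,\mathbf w_m$ are its \textit{blocks}.
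A multiple letter is \textit{local} if all its occurrences lie in one block.
An \textit{island} of $x$ is a maximal non-empty run of consecutive occurrences of $x$.
The terms first, second and last occurrence refer to the whole word.

An \textit{instance} of $\mathbf u\approx\mathbf v$ is an identity with sides $\mathbf a\varphi(\mathbf u)\mathbf b$ and $\mathbf a\varphi(\mathbf v)\mathbf b$, where $\varphi$ is a substitution.
To \textit{apply} an identity is to pass from either side of an instance to the other.
By Birkhoff's completeness theorem, two words are equal in $\var\Sigma$ if and only if they are linked by a sequence of applications of identities in $\Sigma$.

Two adjacent occurrences of distinct letters can be swapped by $\sigma_1$ if neither is last, by $\sigma_2$ if neither is first, and by $\sigma_3$ if one is not first and the other is not last.
In particular, $\sigma_3$ moves an occurrence that is neither first nor last past any other multiple letter.

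Consider an identity of the shape displayed for $\Psi_i$, but with arbitrary $\mathbf p,\mathbf q,\mathbf q',\mathbf s$.
It is an instance of a member of $\Psi_i$ provided that each letter of $\mathbf r$ is multiple, differs from the displayed letters, and occurs within $\mathbf r$ at most once (for $i\le3$) or at most twice (for $i\ge4$).
To see this, mark one further occurrence of each letter that occurs once in $\mathbf r$, and treat the unmarked stretches of $\mathbf p,\mathbf q,\mathbf q',\mathbf s$ as images of simple letters.

\subsection{Two known results}

A word is an \textit{isoterm} for a variety if it equals no other word in that variety.
For a set $\mathcal W$ of words, $M(\mathcal W)$ is the quotient of the free monoid in which all words that are not subwords of members of $\mathcal W$ are identified with zero.
A variety contains $M(\mathcal W)$ if and only if all words in $\mathcal W$ are isoterms for it~\cite[Lemma~3.3]{Jackson-05}.
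Thus $\mathbf K\subseteq\mathbf V$ means that $yx^2ty$ and $ytx^2y$ are isoterms for $\mathbf V$.
Their subwords $x^2t$ and $tx^2$ are then isoterms too.
Note that $\mathbf K=\mathbf K^\delta$.

Higman's lemma~\cite{Higman-52} states that if $\alpha_1,\alpha_2,\dots$ are infinitely many finite sequences over a finite set, then $\alpha_i$ is a subsequence of $\alpha_j$ for some $i<j$.

\subsection{Some elementary facts}

Parts (i)--(iii) of the next lemma are known; compare the proof of~\cite[Lemma~5.1]{Gusev-25}.

\begin{lemma}
\label{L: basic}
Let $\mathbf V$ satisfy $\Phi_n$.
\begin{itemize}
\item[\textup{(i)}] If $x^e$ is not an isoterm for $\mathbf V$, then $\mathbf V$ satisfies $\Phi_e$.
\item[\textup{(ii)}] If $\mathbf V$ is non-commutative, then the two sides of any identity of $\mathbf V$ have the same multiple letters, and the same simple letters in the same order.
\item[\textup{(iii)}] If $xyx$ is not an isoterm for $\mathbf V$, then $\mathbf V\subseteq\mathbf Q_n$ or $\mathbf V\subseteq\mathbf Q_n^\delta$.
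\item[\textup{(iv)}] If $xyx$ is an isoterm for $\mathbf V$, the identity $\sigma_3$ holds in $\mathbf V$, and $\mathbf K\nsubseteq\mathbf V$, then $\mathbf V$ satisfies $\Psi_1$ or $\Psi_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For some $d>0$ we have $x^e\approx x^{e+d}$, whence $x^e\approx x^{e+nd}\approx x^n$.

(ii) By (i), $x$ is an isoterm. Hence so is $xy$, and the claim follows by deleting letters.

(iii) We may assume that $\mathbf V$ is non-commutative and, by symmetry, that it satisfies $xyx\approx x^ayx^b$ with $a\ge2$.
Either $(a,b)=(2,0)$, or $\Phi_2$ holds by (i).
In both cases $xyx\approx x^2y$ holds, and this implies $\sigma_2$ and $\sigma_3$.

(iv) By symmetry, assume that $yx^2ty$ is not an isoterm.
We claim that $yx^2ty\approx x^2yty$ holds.
This is clear if $x^2$ is central.
Otherwise $x^2$ is an isoterm by (i), and hence so is $x^2t$.
Then $yx^2ty$ must equal $xyxty$ or $x^2yty$, and these two words are equal by $\sigma_3$.

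Now take an identity in $\Psi_1$, and let $\mathbf r_1$ and $\mathbf r_2$ consist of the first and of the second occurrences lying in $\mathbf r$.
Using $\sigma_3$, the claim, and $\sigma_3$ again, we get
\[
\mathbf p\,x\mathbf rx\,\mathbf s\approx\mathbf p\,\mathbf r_2x^2\mathbf r_1\,\mathbf s\approx\mathbf p\,\mathbf r_2\mathbf r_1x^2\,\mathbf s\approx\mathbf p\,\mathbf rx^2\,\mathbf s.\qedhere
\]
\end{proof}

\begin{lemma}
\label{L: islands}
Let a multiple letter $x$ have at most one island in each block of $\mathbf u$.
Write $\mathbf u=\mathbf a_0x^{e_0}\mathbf a_1\cdots\mathbf a_mx^{e_m}\mathbf a_{m+1}$, where $x^{e_i}$ \textup(possibly empty\textup) lies in the $i$th block and no $\mathbf a_i$ contains $x$.
Let $\mathcal T=\{t_1,\dots,t_m\}$ be the set of simple letters of $\mathbf u$, listed in order.
If $\mathbf v(x,\mathcal T)=x^{f_0}t_1\cdots t_mx^{f_m}$, then the identity $\mathbf u(x,\mathcal T)\approx\mathbf v(x,\mathcal T)$ allows us to replace $e_0,\dots,e_m$ in $\mathbf u$ by $f_0,\dots,f_m$.
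\end{lemma}

\begin{proof}
Substitute $\mathbf a_i$ for $t_i$.
\end{proof}

\section{Several auxiliary results}
\label{sec: aux}

\subsection{A source of independent identities}
\label{subsec: construction}

In this subsection and the next, $\mathbf V$ satisfies $\Phi_n$ and lies in neither $\mathbf Q_n$ nor $\mathbf Q_n^\delta$.
Thus $xyx$ is an isoterm for $\mathbf V$, and if $\mathbf V$ satisfies $\sigma_3$, then it violates both $\sigma_1$ and $\sigma_2$.
We write $\mathbf u\sim\mathbf v$ if $\mathbf V$ satisfies $\mathbf u\approx\mathbf v$.

Call $\mathbf V$ \textit{wild} if the ordered set of all subsets of $\mathbb N$ embeds in its subvariety lattice.
A wild variety has continuum many subvarieties and violates both the ACC and the DCC.

\begin{lemma}
\label{L: wild}
Let $\mathbf u_k\nsim\mathbf v_k$ for all $k\ge2$.
Suppose that, whenever $k\ne j$, applying $\mathbf u_k\approx\mathbf v_k$ to a word $\mathbf w\sim\mathbf u_j$ can only give a word $\mathbf w'\sim\mathbf u_j$.
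Then $\mathbf V$ is wild.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $\mathbf V\{\mathbf u_k\approx\mathbf v_k\mid k\in I\}$ satisfies $\mathbf u_j\approx\mathbf v_j$ if and only if $j\in I$.
\end{proof}

Suppose that each letter of a subword occurs exactly twice in the whole word.
The subword is \textit{sorted} if no second occurrence in it precedes a first occurrence in it.
Any such subword can be sorted by $\sigma_3$.

A \textit{seed} is a word $\mathbf a\mathbf b\mathbf c$, with no letter occurring more than twice, such that:
\begin{itemize}
\item $\mathbf b$ is a block of length at least $2$, and $\mathbf a$ and $\mathbf c$ begin and end with simple letters;
\item all other blocks have length at most $1$, except possibly for one \textit{extra block} $xy$ consisting of two first occurrences;
\item if $\mathbf V$ violates $\sigma_3$, then $\mathbf b$ is linear;
\item if $\mathbf V$ satisfies $\sigma_3$, then $\mathbf b$ is sorted, ends with a second occurrence, and contains no first occurrences unless $\mathbf K\subseteq\mathbf V$.
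\end{itemize}
Given a seed, take new letters $x_i,y_i$ for $i\ge1$.
Let $\mathbf b_0$ be $\mathbf b$ with $x_1y_1$ inserted before its last letter, and put
\[
\mathbf b_i:=x_ix_{i+1}y_{i+1}y_i\quad(i\ge1),\qquad \mathbf d_k:=x_{2k}y_{2k}.
\]
For $k\ge2$, consider the word
\begin{equation}
\label{eq: tail}
(\mathbf b_{2k-1}\,t\cdots t\,\mathbf b_3\,t\,\mathbf b_1)\ \mathbf a\mathbf b_0\mathbf c\ (\mathbf d_k\,t\,\mathbf b_2\,t\,\mathbf b_4\,t\cdots t\,\mathbf b_{2k-2}),
\end{equation}
where each $t$ stands for a different new simple letter.
The blocks in the left bracket consist of first occurrences, and those in the right bracket of second occurrences.

We now \textit{pad} the blocks $\mathbf b_0,\dots,\mathbf b_{2k-1},\mathbf d_k$ by making the following insertion between every two neighbouring occurrences:
\[
\begin{array}{l|c|c}
\text{the neighbours are}&\mathbf V\text{ violates }\sigma_3&\mathbf V\text{ satisfies }\sigma_3\\ \hline
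\text{both first}&\triangleleft&\triangleright\\
\text{both second}&\triangleright&\triangleleft\\
\text{of different kinds}&\text{nothing}&{\triangleright}\,z^2\,{\triangleleft}
\end{array}
\]
Each $\triangleright$, $\triangleleft$ and $z$ stands for a different new letter, and the letters $\triangleright$ and $\triangleleft$ are called \textit{spacers}.
For each $\triangleright$ we append $t\,{\triangleright}$ to the whole word, and for each $\triangleleft$ we prepend ${\triangleleft}\,t$, with a new $t$ every time.
So, in a padded block, $\triangleright$ is a first occurrence and $\triangleleft$ is a second one.
The other occurrence of a spacer is a block by itself.

Let $\mathbf w_k$ be the word obtained from~\eqref{eq: tail} in this way, and let $\hat{\mathbf b}_i$ be the padded $\mathbf b_i$.
We name the new letters so that $\hat{\mathbf b}_i$ does not depend on $k$.
Deleting all new letters from $\mathbf w_k$ returns the seed.
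By construction:
\begin{itemize}
\item[(P)] Two adjacent occurrences of distinct letters in a padded block are of different kinds if $\mathbf V$ violates $\sigma_3$. If $\mathbf V$ satisfies $\sigma_3$, they are of the same kind and one of them is a spacer.
\end{itemize}

\begin{lemma}
\label{L: tail}
Let $j,k\ge2$.
\begin{itemize}
\item[\textup{(i)}] If $\mathbf w\sim\mathbf w_j$, then $\mathbf w=\mathbf w_j$, except that the extra block, if any, may be reversed.
\item[\textup{(ii)}] No subword of length $2$ occurs twice in $\mathbf w_j$.
\item[\textup{(iii)}] If $\varphi(\mathbf w_k)$ is a subword of $\mathbf w_j$ and $\varphi(\hat{\mathbf b}_0)=\hat{\mathbf b}_0$ for a substitution $\varphi$, then $k=j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every multiple letter of $\mathbf w_j$ occurs exactly twice in $\mathbf w$, and in the same blocks.
For non-local letters this holds because $xyx$ is an isoterm.
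Local letters exist only when $\sigma_3$ holds and $\mathbf K\subseteq\mathbf V$, and then $x^2t$ and $tx^2$ are isoterms.

It remains to show that two adjacent occurrences of distinct letters in a padded block keep their order in $\mathbf w$.
Suppose they do not. Delete from $\mathbf w_j\approx\mathbf w$ everything except these two letters and suitable simple letters, and use (P).
If $\mathbf V$ violates $\sigma_3$, we obtain $\sigma_3$.
If $\mathbf V$ satisfies $\sigma_3$ and neither letter is local, we obtain $\sigma_1$ or $\sigma_2$.
If one letter is local, the other is a spacer, and we obtain a non-trivial identity with $yx^2ty$ or $ytx^2y$ as one side.
Each outcome is a contradiction.

(ii) Otherwise two distinct letters would have adjacent first occurrences and adjacent second occurrences.
The latter lie in a padded block, so one of the letters is a spacer by (P).
But the other occurrence of a spacer is a block by itself.

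(iii) By (ii), $\varphi$ sends each multiple letter to a letter or to $1$.
Hence $\varphi(\hat{\mathbf b}_i)=\hat{\mathbf b}_i$ forces $\varphi$ to fix every letter of $\hat{\mathbf b}_i$, including $x_{i+1}$ and $y_{i+1}$.
Put $m:=\min(j,k)$.
If $1\le i<2m$ and $\varphi$ fixes $x_i$ and $y_i$, then $\varphi(\hat{\mathbf b}_i)=\hat{\mathbf b}_i$, since in both words this block is bounded by the same occurrences of $x_i$ and $y_i$.
By induction, $\varphi$ fixes $x_1,\dots,x_{2m}$.
Therefore $\mathbf w_k(x_2,x_{2m})=\mathbf w_j(x_2,x_{2m})$.
However,
\[
\mathbf w_m(x_2,x_{2m})=x_{2m}x_2x_{2m}x_2,\qquad\text{while}\qquad \mathbf w_\ell(x_2,x_{2m})=x_{2m}x_2^2x_{2m}\ \text{ for }\ell>m.
\]
So $k=j$.
\end{proof}

\subsection{Certain wild varieties}

We keep the assumptions of Subsection~\ref{subsec: construction}; note that they are self-dual.

\begin{proposition}
\label{P: Psi3}
If $\mathbf V$ violates $\Psi_3$, then $\mathbf V$ is wild.
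\end{proposition}

\begin{proof}
By symmetry, we may take a violated identity of the form $\mathbf p\,xy\,\mathbf q\,x\mathbf ry\,\mathbf s\approx\mathbf p\,yx\,\mathbf q\,x\mathbf ry\,\mathbf s$.
If $\sigma_3$ holds, we may assume that $\mathbf r$ contains no first occurrences.
Indeed, $\sigma_3$ moves them to the right of $y$, so the identity follows from the one with these letters deleted.
The left-hand side is now a seed with $\mathbf b=x\mathbf ry$ and extra block $xy$.

Put $\mathbf u_k:=\mathbf w_k$, and let $\mathbf v_k$ be $\mathbf w_k$ with the extra block reversed.
Deleting the new letters shows that $\mathbf u_k\nsim\mathbf v_k$.
So $\mathbf u_k$ is an isoterm by Lemma~\ref{L: tail}(i).

Suppose that an application of $\mathbf u_k\approx\mathbf v_k$, with substitution $\varphi$, changes $\mathbf u_j$.
Then $\varphi(x)$ and $\varphi(y)$ are non-empty, so they are letters by Lemma~\ref{L: tail}(ii).
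Their first occurrences are adjacent, and their second occurrences share a block.
Thus neither is a spacer, and by (P) their first occurrences form the extra block.
Comparing second occurrences gives $\varphi(x)=x$, $\varphi(y)=y$ and $\varphi(\hat{\mathbf b}_0)=\hat{\mathbf b}_0$.
So the replaced subword of $\mathbf u_j$ is $\varphi(\mathbf u_k)$, and $k=j$ by Lemma~\ref{L: tail}(iii).
Lemma~\ref{L: wild} completes the proof.
\end{proof}

\begin{proposition}
\label{P: Psi124}
The variety $\mathbf V$ is wild in each of the following cases:
\begin{itemize}
\item[\textup{(a)}] $\mathbf V$ violates $\sigma_3$, $\Psi_1$ and $\Psi_2$;
\item[\textup{(b)}] $\mathbf V$ satisfies $\sigma_3$, contains $\mathbf K$, and violates $\Psi_4$ and $\Psi_4^\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $e:=2$ in Case (a) and $e:=3$ in Case (b).
A \textit{frame} is a word $\mathbf u=\mathbf p\,x\mathbf rx^{e-1}\mathbf s$ as in $\Psi_1$ (Case (a)), or as in $\Psi_4$ with $\mathbf r$ sorted (Case (b)).
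It \textit{collapses} if $\mathbf u\sim\mathbf p\,\mathbf r'x^e\mathbf r''\mathbf s$ for some factorization $\mathbf r=\mathbf r'\mathbf r''$.
A non-collapsing frame with the shortest possible $\mathbf r$ is \textit{minimal}.
A \textit{variant} of $\mathbf u$ is a word $\mathbf w\sim\mathbf u$ with $\mathbf w_x=\mathbf u_x$.
Every variant $\mathbf w$ of a non-collapsing frame $\mathbf u$ has three properties.
\begin{itemize}
\item[(1)] \textit{Some block of $\mathbf w$ has two islands of $x$.}
Otherwise Lemma~\ref{L: islands}, applied to $\mathbf w\approx\mathbf u$, collapses $\mathbf u$.
\item[(2)] \textit{The word $x^e$ is not a subword of $\mathbf w$.}
Otherwise $x$ occurs more than $e$ times by (1). Then $\Phi_e$ holds by Lemma~\ref{L: basic}(i), and $\mathbf w\sim\mathbf p\,x^e\mathbf r\,\mathbf s$.
\item[(3)] \textit{If $\mathbf u$ is minimal and a block of $\mathbf w$ contains $x\mathbf fx^{e-1}$, with no $x$ in $\mathbf f$, then $|\mathbf f|\ge|\mathbf r|$.}
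Indeed, $\mathbf w$ is an image of a frame with $\mathbf f$ in the role of $\mathbf r$. A collapse of that frame would give a variant of $\mathbf u$ that violates (2).
\end{itemize}
We first find a frame $\mathbf u$ such that
\begin{itemize}
\item[($\ast$)] $\mathbf u_x$ is a seed with $\mathbf b=\mathbf r$, and in each variant of $\mathbf u$ the letter $x$ occurs exactly $e$ times, first immediately before $\mathbf r$ and last immediately after $\mathbf r$.
\end{itemize}
For two words $\mathbf p_i\,x\mathbf r_ix^{e-1}\mathbf s_i$ $(i=1,2)$ that share only the letter $x$, call $\mathbf p_1\mathbf p_2\,x\mathbf r_1\mathbf r_2x^{e-1}\mathbf s_1\mathbf s_2$ their \textit{product}.

\smallskip

\noindent\textit{Case} (a).
If a product collapses, then $\mathbf r'$ contains $\mathbf r_1$ or $\mathbf r''$ contains $\mathbf r_2$.
Deleting letters, we see that the first factor obeys its identity in $\Psi_1$ or the second obeys its identity in $\Psi_2$.
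Hence non-collapsing frames exist, and the product $\mathbf u$ of two copies of a minimal frame does not collapse.
Its middle part $\mathbf r=\mathbf r_1\mathbf r_2$ has length at least~$2$.

Let $\mathbf w$ be a variant of $\mathbf u$.
By (1), some block of $\mathbf w$ contains a subword $x\mathbf fx$ with no $x$ in $\mathbf f$.
For any such subword, deleting either copy and using (3) gives $|\mathbf f|\ge|\mathbf r_1|+|\mathbf r_2|$.
So $\mathbf f=\mathbf r$, because the other blocks of $\mathbf u_x$ have length at most $1$.
Thus $\mathbf w$ arises from $\mathbf u$ by inserting occurrences of $x$ next to simple letters.
In other words, $\mathbf w=\theta(\mathbf u)$ for a substitution $\theta$ that fixes the multiple letters and sends each simple letter $t$ to a word of the form $x^atx^b$.
If $\mathbf w\ne\mathbf u$, then $\theta(\mathbf w)$ is a variant of $\mathbf u$ containing $x^2$, contrary to (2).
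So $\mathbf w=\mathbf u$, and ($\ast$) holds.

\smallskip

\noindent\textit{Case} (b).
Modulo $\sigma_3$, the identities in $\Psi_4^\delta$ read $\mathbf p\,x\mathbf rx^2\mathbf s\approx\mathbf p\,x^3\mathbf r\,\mathbf s$.
Take the product of the left-hand sides of violated identities from $\Psi_4$ and $\Psi_4^\delta$.
Sort its middle part by $\sigma_3$.
Add new letters $g$ and $h$ at the beginning and the end of this part, with their other occurrences in $\mathbf s$ and $\mathbf p$, respectively.
The resulting frame equals neither $\mathbf p\,\mathbf rx^3\mathbf s$ nor $\mathbf p\,x^3\mathbf r\,\mathbf s$ in $\mathbf V$.
If it collapsed, $x^3$ would therefore stand between $g$ and $h$.
Deleting letters and using $\sigma_3$, we would get $x^3gtg\sim gx^3tg$ and $hthx^3\sim htx^3h$.
These identities move $x^3$ to the end of $\mathbf r$, a contradiction.

So there is a minimal frame $\mathbf u$.
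Its part $\mathbf r$ contains both first and second occurrences, since otherwise $\sigma_3$ collapses $\mathbf u$.
Hence $\mathbf u_x$ is a seed.
Let $\mathbf w$ be a variant of $\mathbf u$.
If $x$ occurred in two blocks of $\mathbf w$, then $\sigma_3$ would gather it into at most one island per block, contrary to (1).
So $x$ is local in $\mathbf w$, and it occurs at least three times because $x^2$ is an isoterm.
Move its intermediate occurrences to the last one by $\sigma_3$.
We get a variant in which all occurrences of $x$ are displayed in a subword $x\mathbf fx^m$ with $m\ge2$.
Now $m=2$ by (2) and $\mathbf f=\mathbf r$ by (3), so ($\ast$) holds.

\smallskip

In both cases, build the words $\mathbf w_k$ from the seed $\mathbf u_x$.
Let $\mathbf u_k$ be $\mathbf w_k$ with $\hat{\mathbf b}_0$ replaced by $x\hat{\mathbf b}_0x^{e-1}$, and put $\mathbf v_k:=\mathbf u_kx$.
Let $\mathbf w\sim\mathbf u_j$.
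Then $\mathbf w_x=\mathbf w_j$ by Lemma~\ref{L: tail}(i), so deleting the new letters from $\mathbf w$ gives a variant of $\mathbf u$.
By ($\ast$), $x$ occurs exactly $e$ times in $\mathbf w$, first immediately before $\hat{\mathbf b}_0$ and last immediately after it.
In particular, $\mathbf u_j\nsim\mathbf v_j$.

Suppose that an application of $\mathbf u_k\approx\mathbf v_k$, with substitution $\varphi$, changes $\mathbf w$.
Then $\varphi(x)\ne1$.
No letter occurs $e+1$ times in $\mathbf w$, so the replaced subword is $\varphi(\mathbf u_k)$.
Only $x$ occurs $e$ times within one block of $\mathbf w$, so $\varphi(x)=x$.
It follows that $\varphi(\hat{\mathbf b}_0)=\hat{\mathbf b}_0$ and that $\varphi(\mathbf w_k)$ is a subword of $\mathbf w_j$.
Hence $k=j$ by Lemma~\ref{L: tail}(iii), and $\mathbf V$ is wild by Lemma~\ref{L: wild}.
\end{proof}

\begin{proposition}
\label{P: Psi5}
If $\mathbf V$ satisfies $\sigma_3$, contains $\mathbf K$ and violates $\Psi_5$, then $\mathbf V$ is wild.
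\end{proposition}

\begin{proof}
By symmetry, we may take a violated identity of the form
\begin{equation}
\label{eq: Psi5}
\mathbf p\,yx\mathbf rx\,\mathbf qy\mathbf q'y\,\mathbf s\approx\mathbf p\,xy\mathbf rx\,\mathbf qy\mathbf q'y\,\mathbf s.
\end{equation}
By $\sigma_3$, we may assume that $\mathbf r$ is sorted.
After adding a new letter, we may also assume that $\mathbf r$ begins with a letter $g$ whose second occurrence is in $\mathbf q$.
Deleting $y$ gives a seed with $\mathbf b=x\mathbf rx$.
Let $\mathbf u_k$ and $\mathbf v_k$ be obtained from $\mathbf w_k$ by restoring the three occurrences of $y$, the first one immediately before and immediately after the first $x$, respectively.
Deleting the new letters shows that $\mathbf u_k\nsim\mathbf v_k$.

Let $\mathbf w\sim\mathbf u_j$. Then $\mathbf w_y=\mathbf w_j$ by Lemma~\ref{L: tail}(i).
We claim that some $y$ precedes the first $g$ in $\mathbf w$.
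Suppose not, and keep only $y$, $g$, the first and last letters $t_1,t_2$ of $\mathbf q$, and the first letter $t_3$ of $\mathbf q'$.
We get
\[
yg\,t_1g\,t_2y\,t_3y\sim gy^{a_1}\,t_1y^{a_2}gy^{a_3}\,t_2y^{a_4}\,t_3y^{a_5},
\]
where $\sigma_3$ lets us assume that $a_2a_3=0$.
By Lemma~\ref{L: islands}, the right-hand side equals $gy\,t_1g\,t_2y\,t_3y$ in $\mathbf V$.
The resulting identity has~\eqref{eq: Psi5} as an instance. This contradiction proves the claim.

Now let $\mathbf w'$ arise from $\mathbf w$ by an application of $\mathbf u_k\approx\mathbf v_k$, where $k\ne j$, with substitution $\varphi$.
Only $y$ can occur three times in $\mathbf w$, so $\varphi(y)$ is a power of $y$.
Let $\psi$ be $\varphi$ followed by the deletion of $y$.
Then $\psi(\mathbf w_k)$ is a subword of $\mathbf w_j$.
If $\psi(x)=1$, then $\mathbf w'=\mathbf w$.
Otherwise $\psi(x)$ is a letter $z$ by Lemma~\ref{L: tail}(ii), and $z$ is local in $\mathbf w_j$.
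If $z=x$, then $\psi(\hat{\mathbf b}_0)=\hat{\mathbf b}_0$, contrary to Lemma~\ref{L: tail}(iii).
Every other local letter first occurs to the right of the first $g$.
The word $\mathbf w'$ is obtained from $\mathbf w$ by moving some adjacent occurrences of $y$ across the first $z$, and by the claim none of them is the first $y$.
So $\mathbf w'\sim\mathbf w$ by $\sigma_3$, and Lemma~\ref{L: wild} applies.
\end{proof}

\subsection{Subvarieties of $\mathbf P_n$, $\mathbf Q_n$ and $\mathbf T_n$}

Let $\mathbf O$ be one of these three varieties.
An occurrence of a multiple letter is \textit{loose} if
\begin{itemize}
\item for $\mathbf O=\mathbf P_n$: it is followed in its block by another occurrence of the same letter;
\item for $\mathbf O=\mathbf Q_n$: it is not first;
\item for $\mathbf O=\mathbf T_n$: it is neither first nor last, or it is followed in its block by two more occurrences of the same letter.
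\end{itemize}

\begin{lemma}
\label{L: swaps}
Adjacent occurrences of distinct multiple letters $x$ and $y$ can be swapped in $\mathbf O$ in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] one of them is loose;
\item[\textup{(ii)}] $\mathbf O\ne\mathbf Q_n$, and on one side of the pair there are occurrences of $x$ and $y$ that share a block;
\item[\textup{(iii)}] $\mathbf O=\mathbf T_n$, and on one side of the pair $x$ occurs in the block of the pair, while $y$ occurs at least twice but not in that block.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\mathbf Q_n$, use $\sigma_2$ and $\sigma_3$.
Put $e:=2$ for $\mathbf P_n$ and $e:=3$ for $\mathbf T_n$.
We show by induction on $|\mathbf r|$ that, within any block,
\begin{equation}
\label{eq: gather}
x\mathbf rx^{e-1}\approx\mathbf rx^e\qquad\text{if $x$ does not occur in $\mathbf r$}.
\end{equation}
If each letter occurs fewer than $e$ times in $\mathbf r$, this is an instance of $\Psi_1$ or $\Psi_4$.
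Otherwise, using $\sigma_3$ when $e=3$, we may write $\mathbf r=\mathbf r_1z\mathbf r_2z^{e-1}\mathbf r_3$ with no $z$ in $\mathbf r_1\mathbf r_2$.
By the induction hypothesis,
\begin{align*}
x\mathbf rx^{e-1}&\approx x\mathbf r_1\mathbf r_2z^e\mathbf r_3x^{e-1}\approx zx\mathbf r_1\mathbf r_2z^{e-1}\mathbf r_3x^{e-1}\\
&\approx z\mathbf r_1\mathbf r_2z^{e-1}\mathbf r_3x^e\approx\mathbf r_1\mathbf r_2z^e\mathbf r_3x^e\approx\mathbf rx^e.
\end{align*}
This proves~\eqref{eq: gather}, and so $xy\mathbf rx^{e-1}\approx y\mathbf rx^e\approx yx\mathbf rx^{e-1}$.
That settles the case of $\mathbf P_n$.
In $\mathbf T_n$, occurrences that are neither first nor last are moved by $\sigma_3$.
For a loose first occurrence, bring the second occurrence next to the third by $\sigma_3$, swap as above, and move the second occurrence back.

(ii) Up to renaming, a block contains a subword $x\mathbf ry$, disjoint from the pair, with no $x$ or $y$ in $\mathbf r$.
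If $\mathbf r$ is linear, then $\Psi_3$ performs the swap.
So it suffices to move occurrences out of $x\mathbf ry$ temporarily to make $\mathbf r$ linear.
In $\mathbf P_n$, move the loose occurrences in $\mathbf r$ to the left of $x$.
In $\mathbf T_n$, if $x\mathbf ry$ is to the right of the pair, move the non-last occurrences in $\mathbf r$ to the left of $x$ by $\sigma_3$. If it is to the left of the pair, argue dually.

(iii) Let $\mathbf r$ be the subword between the pair and the nearest $x$ on the given side.
Move the loose occurrences in $\mathbf r$ to the left, out of the stretch bounded by the pair and this $x$.
Each letter now occurs at most twice in $\mathbf r$, so $\Psi_5$ performs the swap. Then move the loose occurrences back.
\end{proof}

A \textit{two-letter identity} is an identity of the form
\[
\mathbf u_0t_1\mathbf u_1\cdots t_m\mathbf u_m\approx\mathbf v_0t_1\mathbf v_1\cdots t_m\mathbf v_m,\qquad \mathbf u_i,\mathbf v_i\in\{x,y\}^\ast.
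\]

\begin{proposition}
\label{P: two letters}
Let $\mathbf W$ be a non-commutative subvariety of $\mathbf O$, and assume that $\mathbf K\subseteq\mathbf W$ if $\mathbf O=\mathbf T_n$.
Then $\mathbf W$ is defined within $\mathbf O$ by two-letter identities.
\end{proposition}

\begin{proof}
Let $\mathbf W'$ be defined within $\mathbf O$ by all two-letter identities of $\mathbf W$.
Take an identity $\mathbf u\approx\mathbf v$ of $\mathbf W$, and let $\mathcal T$ be its set of simple letters.
We transform $\mathbf u$ into $\mathbf v$ by identities of $\mathbf W'$.

Call an occurrence of a multiple letter an \textit{anchor} if it is not loose.
Call a letter \textit{exceptional} if $\mathbf O=\mathbf T_n$ and the letter is local and occurs exactly twice.
Any other letter has at most one anchor in each block.

If $x$ is exceptional in $\mathbf u$, then $\mathbf u(x,\mathcal T)=\mathbf v(x,\mathcal T)$, because $x^2t$ and $tx^2$ are isoterms for $\mathbf W$.
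Any other multiple letter $x$ can be gathered into at most one island per block by Lemma~\ref{L: swaps}(i), and then Lemma~\ref{L: islands} achieves the same equality.
Treating the letters in turn, we may assume that each block of $\mathbf u$ is a rearrangement of the corresponding block of $\mathbf v$.

Match the $i$th occurrence of each letter in $\mathbf u$ with its $i$th occurrence in $\mathbf v$; this matches anchors with anchors.
If $\mathbf u\ne\mathbf v$, then some adjacent occurrences of distinct multiple letters $x,y$ in $\mathbf u$ have the opposite order in $\mathbf v$.
Let $\mathbf u'$ be the result of swapping them.
By induction on the number of inversions, it suffices to prove $\mathbf u\approx\mathbf u'$ in $\mathbf W'$.
We may assume that Lemma~\ref{L: swaps} does not apply; in particular, both occurrences are anchors.

Suppose that one of the letters, say $x$, is exceptional.
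If one occurrence is first and the other is last, use $\sigma_3$.
If both are first, then by Lemma~\ref{L: swaps}(ii),(iii) the letter $y$ has just one more occurrence, and it lies in a later block.
For a suitable $t\in\mathcal T$, the identity $\mathbf u(x,y,t)\approx\mathbf v(x,y,t)$ is then non-trivial and has $yx^2ty$ as one side.
This contradicts $\mathbf K\subseteq\mathbf W$.
If both are last, the same argument leads to $ytx^2y$.

Suppose that neither letter is exceptional.
Then no other block contains anchors of both $x$ and $y$: this is clear for $\mathbf Q_n$, and it follows from Lemma~\ref{L: swaps}(ii) otherwise.
So $\mathbf u'(x,y,\mathcal T)$ and $\mathbf v(x,y,\mathcal T)$ have their anchors in the same order, and they are equal in $\mathbf O$ by Lemma~\ref{L: swaps}(i).
Hence $\mathbf W'$ satisfies
\begin{equation}
\label{eq: projection}
\mathbf u(x,y,\mathcal T)\approx\mathbf u'(x,y,\mathcal T).
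\end{equation}
Move loose occurrences of $x$ and $y$ past other letters, in the same way in $\mathbf u$ and $\mathbf u'$, until the occurrences of $x$ and $y$ in each block form one subword.
This turns $\mathbf u\approx\mathbf u'$ into an instance of~\eqref{eq: projection}.
\end{proof}

\begin{corollary}
\label{C: sufficiency}
The variety $\mathbf O$ satisfies the DCC, and $\mathbf O\{\omega_n\}$ is small.
\end{corollary}

\begin{proof}
A commutative subvariety of $\mathbf O$ is determined by the least $e\le n$ for which it satisfies $x^e\approx x^{e+1}$, so there are finitely many of them.
By Lemma~\ref{L: basic}(iii),(iv), a subvariety of $\mathbf T_n$ that does not contain $\mathbf K$ lies in $\mathbf P_n$, $\mathbf Q_n$ or a dual of these.
It is therefore enough to consider the varieties $\mathbf W$ of Proposition~\ref{P: two letters}.

Let $F$ be the free monoid of $\mathbf O$ on $x,y$.
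By Lemma~\ref{L: swaps}(i), each word in $x,y$ equals a word with at most four islands, so $F$ is finite.
Order $F$ linearly, and order sequences over $F$ of equal length lexicographically.
Identify a sequence $(\mathbf u_0,\dots,\mathbf u_m)$ with the word $\mathbf u_0t_1\mathbf u_1\cdots t_m\mathbf u_m$.
Let $L(\mathbf W)$ be the set of sequences that are equal in $\mathbf W$ to a smaller sequence of the same length.
Inserting the same entry at the same place in two sequences preserves both their order and their equality in $\mathbf W$.
So a sequence lies in $L(\mathbf W)$ whenever one of its subsequences does.

Suppose that $\mathbf W_1\supset\mathbf W_2\supset\cdots$ is strictly descending, so that $L(\mathbf W_1)\subseteq L(\mathbf W_2)\subseteq\cdots$.
By Proposition~\ref{P: two letters}, some two-letter identity holds in $\mathbf W_{i+1}$ but not in $\mathbf W_i$.
Replace each side by the least sequence equal to it in $\mathbf W_i$.
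The larger of the two results, $\alpha_i$, lies in $L(\mathbf W_{i+1})\setminus L(\mathbf W_i)$.
Then $\alpha_i$ is not a subsequence of $\alpha_j$ for any $j>i$, contrary to Higman's lemma.

In $\mathbf O\{\omega_n\}$, a letter with more than $n$ occurrences can be replaced by its $n$th power at the start of the word.
So we need only the two-letter identities in which $x$ and $y$ occur at most $n$ times on each side.
Discarding a position $i$ with $\mathbf u_i=\mathbf v_i=1$, together with a neighbouring $t$, gives an equivalent identity.
Only finitely many identities remain, and hence $\mathbf O\{\omega_n\}$ is small.
\end{proof}

\section{Proof of the main results}
\label{sec: proof}

Both theorems rest on the following lemma.

\begin{lemma}
\label{L: necessity}
Let $\mathbf V$ be a subvariety of $\mathbf A_\mathsf{cen}$ that is not wild.
Then, for some $n$, either $\mathbf V$ or $\mathbf V^\delta$ lies in $\mathbf P_n$ or $\mathbf Q_n$, or else $\mathbf K\subseteq\mathbf V$ and $\mathbf V$ or $\mathbf V^\delta$ lies in $\mathbf T_n$.
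\end{lemma}

\begin{proof}
Being a variety of aperiodic monoids, $\mathbf V$ satisfies $x^n\approx x^{n+1}$ for some $n$.
Its idempotents are central, so it satisfies $\Phi_n$.
Assume that neither $\mathbf V$ nor $\mathbf V^\delta$ lies in $\mathbf P_n$ or $\mathbf Q_n$.
By Proposition~\ref{P: Psi3}, $\mathbf V$ satisfies $\Psi_3$, so it violates both $\Psi_1$ and $\Psi_2=\Psi_1^\delta$.
By Proposition~\ref{P: Psi124}(a), it satisfies $\sigma_3$.
By Lemma~\ref{L: basic}(iii),(iv), it contains $\mathbf K$.
Now Proposition~\ref{P: Psi124}(b) gives $\Psi_4$ or $\Psi_4^\delta$, and Proposition~\ref{P: Psi5} gives $\Psi_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: DCC}]
Under the DCC, every subvariety is defined within $\mathbf V$ by finitely many identities, so (i) implies (ii).
Lemma~\ref{L: necessity} shows that (ii) implies (iii), and Corollary~\ref{C: sufficiency} shows that (iii) implies (i).
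\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: ACC}]
Clearly (i) implies (ii), and (iii) implies (i) by Corollary~\ref{C: sufficiency}.

Assume (ii).
By Lemma~\ref{L: necessity} and symmetry, we may assume that $\mathbf V$ lies in $\mathbf P_n$, $\mathbf Q_n$ or $\mathbf T_n$.
It suffices to show that $\mathbf V$ satisfies $\omega_k$ for some $k\ge n$.
Modulo $\Phi_n$, the identity $\omega_k$ implies $\omega_{k+1}$ for $k\ge n$.
So the chain $\mathbf V\{\omega_n\}\subseteq\mathbf V\{\omega_{n+1}\}\subseteq\cdots$ is constant from some index $k$ on.

Suppose that $\mathbf V$ violates $\omega_k$.
Then $\mathbf V$ is non-commutative, and every word equal in $\mathbf V$ to $xt_1x\cdots t_kx$ has the form $x^{e_0}t_1x^{e_1}\cdots t_kx^{e_k}$.
Here all $e_i<n$, since otherwise $\Phi_n$ would give $\omega_k$.
For $\ell:=(k+1)n$, no application of $\omega_\ell$ can change such a word.
Hence $\mathbf V\{\omega_\ell\}$ violates $\omega_k$, contrary to the choice of $k$.
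\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: K}]
The first assertion follows from the two proofs above, because Lemma~\ref{L: necessity} needs $\mathbf T_n$ only when $\mathbf K\subseteq\mathbf V$.

Next we check that $M:=M(yx^2ty,ytx^2y)$ lies in $\mathbf U_3$.
Each identity in $\Phi_3\cup\Psi_4\cup\Psi_5\cup\{\omega_3\}$ has a letter that occurs at least three times on both sides and whose deletion makes the identity trivial.
Such identities hold in $M$.

Take $\sigma_3$ or an identity in $\Psi_3$, and a substitution into $M$.
If $x$ or $y$ goes to $1$, the two sides have the same value.
Otherwise a side can have a non-zero value only if $x$ and $y$ go to the two multiple letters of $yx^2ty$ or $ytx^2y$.
For $\sigma_3$, the first occurrence of one of these letters would be adjacent to the second occurrence of the other.
For $\Psi_3$, the letter $t$ would separate neither their first nor their second occurrences.
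Neither situation arises in the two words, so both sides have the value $0$.

Thus $\mathbf K\subseteq\mathbf U_3$, and $\mathbf K$ is small.
On the other hand, $\Psi_1$ implies $xyxty\approx yx^2ty$, and $\sigma_2$ implies $ytxyx\approx ytx^2y$.
So $\mathbf K$ lies in neither $\mathbf P_n$ nor $\mathbf Q_n$.
Being self-dual, it does not lie in their duals either.
\end{proof}

The counterexample can also be checked without Section~\ref{sec: aux}.
Since $\mathbf K$ satisfies $\Phi_3$, $\omega_3$, $\sigma_3$ and $\Psi_3$, Lemma~\ref{L: basic}(iii),(iv) places each proper subvariety of $\mathbf K$ in $\mathbf R_3$, $\mathbf R_3^\delta$, $\mathbf S_3$ or $\mathbf S_3^\delta$.
So the sufficiency part of~\cite[Theorem~2.1]{Gusev-25} already makes $\mathbf K$ small, which contradicts the necessity part.

\end{document}
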